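\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\vE}{\check{\mathbf{E}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\tE}{\widetilde{E}C_2}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{The cohomology of $C_2$-equivariant $\cA(n)$ and the homotopy of $\tmf_{C_2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

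\begin{abstract}
For every $n\geq 1$, we express the cohomology of the subalgebra
$\cA^{C_2}(n)$ of the $C_2$-equivariant Steenrod algebra in terms of its
$\R$-motivic counterpart. The negative cone contributes exactly the local
cohomology at the ideal $(\rho,\tau^{2^{n+1}})$. Outside an explicit wedge of
degrees, we also identify the answer with classical $\Ext$ groups of finite
complexes that are read off from a numerical semigroup. At height two, we find
exactly the Milnor-Witt stems in which the homotopy of $\tmf_{C_2}$ is
$\tau^8$-periodic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $E_2$-page of the $C_2$-equivariant Adams spectral sequence is approximated
by the cohomology $\Ext_{C_2}(n)$ of the subalgebras $\cA^{C_2}(n)$ generated by
$\Sq^1,\Sq^2,\dots,\Sq^{2^n}$. Guillou, Hill, Isaksen, and Ravenel \cite{GHIR}
split this ring as a square-zero extension
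\[
\Ext_{C_2}(n)\iso \Ext_\R(n)\oplus\Ext_{NC}(n)
\]
of its $\R$-motivic counterpart by a ``negative cone''. For $n=1$, they found
the negative cone by running a $\rho$-Bockstein spectral sequence with
differentials of unbounded length. They then computed the homotopy of $ko_{C_2}$,
where $\tau^4$ acts bijectively on all but two Milnor-Witt stems. This article
treats the negative cone, and the corresponding periodicity, for every $n$.

The $\R$-motivic summand was computed by Hill \cite{H} for $n=1$ and by Emming
\cite{E} for $n=2$. Shick \cite{S} studies $v_k$-periodic classes in that
summand for general $n$. Over the whole Steenrod algebra, Guillou and Isaksen
\cite{GI2} compute the negative cone in a range, and Ma \cite{Ma} relates it to
Borel $\Ext$ groups and stunted projective spectra. Ma's work is the closest to
ours. It rests on Lin's theorem, whose conclusion fails over $\cA(n)$. We know
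of no earlier calculation of $\Ext_{NC}(n)$ for $n\geq 2$.

Our first result removes the need for a Bockstein spectral sequence in the
negative cone. Put $N=2^{n+1}$ and $\bE=\Ext_\R(n)$, and let $\fm$ be the ideal
$(\rho,\tau^N)$ of $\F_2[\rho,\tau^N]$. Theorem \ref{thm:NC} shows that
\[
\Ext_{C_2}^{s,f,w}(n)\iso
\bE^{s,f,w}\oplus H^2_\fm(\bE)^{s+1,f,w}\oplus H^1_\fm(\bE)^{s,f+1,w}
\oplus H^0_\fm(\bE)^{s-1,f+2,w}
\]
for all $n$ and in all degrees. It is familiar that the negative cone of a point
is a local cohomology module; compare \cite{BS}. What we prove is that the
resulting spectral sequence always collapses. The term $H^2_\fm$ consists of the
infinitely $\rho$-divisible classes. The term $H^0_\fm$ vanishes for $n=1$, but
for no larger $n$.

Our second result is a classical model. Raise the filtration of the negative
cone by one, and cancel the term $H^0_\fm(\bE)$ against its copy inside $\bE$.
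Theorem \ref{thm:model} identifies what is left in weight $w$ with the
cohomology of the classical algebra $\cA(n)$ with coefficients in an explicit
finite complex $K_w$. The complex is determined by the numerical semigroup
\[
\langle N-2^n,\ \dots,\ N-2,\ N-1\rangle,
\]
which is $\langle 2,3\rangle$ for $n=1$ and $\langle 4,6,7\rangle$ for $n=2$.
This gives $\Ext_{C_2}^{s,f,w}(n)$ with no motivic input unless
$\max(w,\,2w-f-1)\leq s\leq 2w-4$. In the shifted filtration, near periodicity
is an algebraic statement that holds for all $n$: the cofiber of $\tau^N$ is the
classical cohomology of $\cA(n-1)$ (Theorem \ref{thm:algper}).

By the Hopf invariant one theorem, the only further case that can come from a
spectrum is $n=2$. The spectrum $\tmf_{C_2}$ is defined by a Tate diagram,
following Ricka \cite{R2}, who credits the idea to Hill and states its
cohomology. Since \cite{E} regards the existence of such a spectrum as open, we
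include a proof, but we claim no novelty for the existence statement. Chua
\cite[Appendix A]{C} studies the fixed points of a hypothetical spectrum of this
kind. We show that $\tau^8$, acting on the Milnor-Witt $m$-stem of $\tmf_{C_2}$,
is surjective exactly when $\pi_{m+8}ko=0$ and injective exactly when
$\pi_{m+9}ko=0$ (Theorem \ref{thm:topper}). We also show that all of the term
$H^0_\fm$ supports Adams $d_2$ differentials.

These results stop short of generators, relations, and charts for $n\geq2$.
Inside the wedge, they take the $\F_2[\rho,\tau^N]$-module $\bE$ as input. For
$n=2$, the Bockstein spectral sequence for $\bE$ and its hidden $\tau^8$
extensions are worked out in \cite{E}. We do not compute the remaining Adams
differentials for $\tmf_{C_2}$, and we do not put a ring structure on it.

\subsection{Organization}

Section \ref{sec:Ext} collects the algebraic input, and Section \ref{sec:local}
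describes the localizations of $\bE$. Section \ref{sec:NC} determines the
negative cone. The classical model and its periodicity occupy Section
\ref{sec:model}. The last two sections concern $\tmf_{C_2}$.

\subsection{Notation}

We fix $n\geq1$ and use the following symbols.
\begin{enumerate}
\item $\bM=\F_2[\rho,\tau]$, graded homologically by $|\rho|=(-1,-1)$ and
$|\tau|=(0,-1)$.
\item $H$ is the Eilenberg--Mac~Lane spectrum of the constant Mackey functor
$\underline{\F}_2$, and $\pi_{*,*}H=\bM^{C_2}=\bM\oplus NC$.
\item $N=2^{n+1}$ and $t=\tau^N$.
\item $S=\F_2[\rho,t]$, $\fm=(\rho,t)$, and $I=S/(\rho^\infty,t^\infty)$.
\item For an $S$-module $M$, the groups $H^*_\fm(M)$ are the cohomology of
\[
M\to M[\rho^{-1}]\oplus M[t^{-1}]\to M[\rho^{-1},t^{-1}].
\]
\item $\cA(n)$ is the classical subalgebra. Its dual is
$\cA_*(n)=\F_2[\zeta_1,\dots,\zeta_{n+1}]/(\zeta_i^{2^{n+2-i}})$, with
$\Delta\zeta_k=\sum\zeta_{k-i}^{2^i}\otimes\zeta_i$.
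\item $\Ext^{m,f}_{\cA(n)}(K)$ is the cohomology of $\cA_*(n)$, in stem $m$ and
filtration $f$, with coefficients in a comodule or a bounded cochain complex of
comodules $K$.
\item $\bE=\Ext_\R(n)$ and $D=\Ext_{\cA(n-1)}(\F_2)$. Their parts in filtration
$f$ are $\bE^f$ and $D^f$.
\item $\Pi_m(X)=\bigoplus_w\pi_{m+w,w}(X)$, where $S^{s,w}=S^{(s-w)+w\sigma}$.
\end{enumerate}
As in \cite{GHIR}, the degree $(s,f,w)$ records stem, filtration, and weight.
The internal degree is $(s+f,w)$, the Milnor-Witt degree is $s-w$, and the Chow
degree is $s+f-2w$. The Chow degree depends only on the internal degree. We
write $H^p_\fm(\bE)^{s,f,w}$ for the part of $H^p_\fm(\bE^f)$ in internal degree
$(s+f,w)$.

\section{Ext groups}\label{sec:Ext}

\subsection{The Hopf algebroid}

Let $\Gamma$ be the dual of $\cA^\R(n)$, and write
$\tau'=\eta_R(\tau)=\tau+\rho\tau_0$. Then \cite[Section 2]{GHIR}
\[
\Gamma=\bM[\tau_0,\dots,\tau_n,\xi_1,\dots,\xi_n]\big/
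\big(\xi_i^{2^{n+1-i}},\ \tau_i^2+\rho\tau_{i+1}+\tau'\xi_{i+1}\big),
\]
with $\xi_0=1$ and $\tau_{n+1}=\xi_{n+1}=0$. The degrees are
$|\tau_i|=(2^{i+1}-1,2^i-1)$ and $|\xi_i|=(2^{i+1}-2,2^i-1)$. The element $\rho$
is primitive, and
\[
\Delta\xi_k=\sum\xi_{k-i}^{2^i}\otimes\xi_i,\qquad
\Delta\tau_k=\tau_k\otimes1+\sum\xi_{k-i}^{2^i}\otimes\tau_i.
\]
The $\xi_i$ generate a Hopf algebra $P$ over $\F_2$, which is a regraded copy of
$\cA_*(n-1)$. The $\bM$-module $\Gamma$ is free of rank
$N\dim P=\dim\cA_*(n)$. The inclusion of $P$ gives a ring map $D\to\bE$. It
carries $D^{m,f}$ to degree $(2m+f,f,m+f)$, which has Milnor-Witt degree $m$ and
Chow degree zero.

Downward induction on $i$ gives
\begin{equation}\label{eq:nilp}
\tau_i^{2^{n+1-i}}=0.
\end{equation}
In particular $\tau_0^N=0$, so $t$ is primitive. The normalized cobar complex $C$
of $\Gamma$ is therefore a differential graded $S$-algebra, and each $C^f$ is a
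finitely generated free $S$-module.

\subsection{The cohomology of a point}

On homotopy groups, the map $\tE\wedge H\to\Sigma EC_{2+}\wedge H$ is the
two-term complex
\[
J=\Big(\bM[\rho^{-1}]\longrightarrow\bM[\rho^{-1},\tau^{-1}]/\bM[\tau^{-1}]\Big),
\]
which we place in cohomological degrees $0$ and $1$. Its kernel is $\bM$, and its
cokernel is $\bM\otimes_SI\iso\Sigma^{1,0}NC$. Here $\rho^{-j-1}\tau^{-k}$
corresponds to the element $\frac{\gamma}{\rho^j\tau^k}$ of degree $(j,j+k+1)$,
for $j\geq0$ and $k\geq1$. The identification respects coactions, because the
formula for the right unit on $NC$ in \cite[Section 2.2]{GHIR} is the expansion
of $(\tau+\rho\tau_0)^{-k}$. Thus $\Ext_{NC}^{s,f,w}(n)$ is the part of
$H^f(C\otimes_SI)$ in internal degree $(s+f+1,w)$.

\begin{defn}
Let $\vE$ be the cohomology of $\Gamma$ with coefficients in $J$.
\end{defn}

The kernel and cokernel of $J$ give a long exact sequence of $\bE$-modules
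\begin{equation}\label{eq:LES}
\cdots\to\bE^{s,f,w}\to\vE^{s,f,w}\to\Ext_{NC}^{s,f-1,w}(n)
\xrightarrow{\ \delta\ }\bE^{s-1,f+1,w}\to\cdots.
\end{equation}
The following estimates are of the kind used in \cite{BGI}.

\begin{lemma}\label{lem:vanish}
\mbox{}
\begin{enumerate}
\item $\bE^{s,f,w}=0$ if $s<w$ or if $s+f<2w$.
\item $\Ext_{NC}^{s,f,w}(n)=0$ if $s\geq2w-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements $\rho$ and $\tau$ have non-negative Chow and Milnor-Witt degrees. So
does the cochain $[a]$ for every non-constant monomial $a$ in the $\tau_i$ and
$\xi_i$. Hence (1) already holds in $C$.

The Hopf algebra $\Gamma/(\rho,\tau)$ contains $P$, with exterior quotient on
the $\tau_i$. The Cartan--Eilenberg spectral sequence starts from
$\Ext_P(\F_2[q_0,\dots,q_n])$, where $q_i=[\tau_i]$. A class of degree $k$ in the
$q_i$ has Chow degree $k$ and filtration at least $k$. So the cohomology of
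$\Gamma$ with coefficients in $\bM/(\rho,\tau)$ lies in degrees $s\leq2w$. Now
$NC$ is a union of finite comodules built from copies of $\bM/(\rho,\tau)$, one
for each $\frac{\gamma}{\rho^j\tau^k}$. This element has
$s-2w=-j-2k-2\leq-4$, which gives (2).
\end{proof}

\section{$\rho$-inverted and $\tau$-inverted $\Ext_\R(n)$}\label{sec:local}

We use the change of rings theorem of \cite[Theorem 3.3]{HS}. Let $(A,\Sigma)$ be
a flat Hopf algebroid, and let $A\to k$ be a ring map such that $\eta_R$ makes
$k\otimes_A\Sigma$ faithfully flat over $A$. Then
$(A,\Sigma)\to(k,k\otimes_A\Sigma\otimes_Ak)$ induces an isomorphism on
cohomology.

Part (2) of the next result is \cite[Proposition 4.1]{GHIR}. We need the form
given here.

\begin{prop}\label{prop:rho}
Let $k=\F_2[\rho^{\pm1}]$.
\begin{enumerate}
\item Setting $\tau$ and $\tau'$ equal to zero induces an isomorphism from the
cohomology of $C[\rho^{-1}]/t$ to the cohomology $D[\rho^{\pm1}]$ of
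$(k,k\otimes P)$.
\item The map $D\otimes S\to\bE$ becomes an isomorphism after inverting $\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
Once $\rho$ is a unit, the relations eliminate $\tau_1,\dots,\tau_n$. A comparison
of ranks shows that
$\Gamma[\rho^{-1}]=\bM[\rho^{-1}][\tau_0]/(\tau_0^N)\otimes P$. Setting $\tau=0$
leaves $k[\tau_0]/(\tau_0^N)\otimes P$. This is free over $k[\tau]/(\tau^N)$
through $\tau\mapsto\rho\tau_0$, so change of rings gives (1).

By (1), the map of cobar complexes that underlies (2) is a quasi-isomorphism
modulo $t$. Both complexes are $t$-torsion free, so $t$ acts invertibly on the
cohomology of the mapping cone. In each filtration, that cohomology is bounded
below in Milnor-Witt degree. Since $t$ raises this degree, the cohomology is zero.
\end{proof}

Put $y=\tau/\rho$ and $x=y^{-1}$, so that $y$ has degree $(1,0)$. Let
$L=\F_2[y^{\pm1}]$ be the $\cA_*(n)$-comodule algebra with
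$\psi(x)=\sum x^{2^i}\otimes\zeta_i$, where $\zeta_0=1$. Let $L_j$ be the
subcomodule spanned by the $y^i$ with $i\leq j$. With $\rho$ primitive, the ring
\[
\bM[t^{-1}]=\bigoplus_w\rho^{-w}L_{-w}\ \subset\ L[\rho^{\pm1}]=\bM[\rho^{-1},t^{-1}]
\]
becomes an $\cA_*(n)$-comodule algebra. This gives a Hopf algebroid
$\bM[t^{-1}]\otimes\cA_*(n)$, whose right unit is $\psi$ and whose cobar complex
is the classical one for the comodule $\bM[t^{-1}]$. The next result is the
finite version of Hu and Kriz's description of the Borel dual Steenrod algebra
\cite{HK}.

\begin{prop}\label{prop:tau}
There is an isomorphism of Hopf algebroids
$\bM[t^{-1}]\otimes\cA_*(n)\to\Gamma[t^{-1}]$ under which
\begin{equation}\label{eq:zeta}
\rho\zeta_i=\tau'\zeta_{i-1}^2+\tau^{2^{i-1}}\xi_{i-1}+\rho^{2^i}\xi_i
\qquad(1\leq i\leq n+1).
\end{equation}
\end{prop}

\begin{proof}
Consider the additive polynomials $\alpha(v)=\sum\tau_iv^{2^i}$ and
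$\xi(v)=\sum\xi_iv^{2^i}$. The relations in $\Gamma$ say that
$\alpha(v)^2+\rho\alpha(v)=\tau v+\tau'\xi(v)$. Substitute $v=\tau z^2+\rho z$,
and define elements $\zeta_i$ of $\Gamma[t^{-1}]$ by
\[
\zeta(z)=\sum\zeta_iz^{2^i}=\frac{\tau z+\alpha(v)}{\tau'}.
\]
Then $\zeta_0=1$ and $\tau'\zeta_i=\tau^{2^{i-1}}\tau_{i-1}+\rho^{2^i}\tau_i$. By
\eqref{eq:nilp}, these elements satisfy the relations of $\cA_*(n)$. The relation
for $\alpha$ gives
\[
\tau'\zeta(z)^2+\rho\zeta(z)=\xi(v),
\]
and \eqref{eq:zeta} is the coefficient of $z^{2^i}$.

At $z=x$ we have $v=0$, so $\zeta(x)=\rho/\tau'=\eta_R(x)$. Thus the right units
agree. For the coproducts, take a second point $(\tilde\alpha,\tilde\xi)$ of the
groupoid, running from $\tau'$ to $\tau''$. The formulas for $\Delta$ say that
the composite point is $(\alpha+\tilde\alpha\circ\xi,\ \tilde\xi\circ\xi)$. By the
last displayed identity,
\[
\tilde\zeta(\zeta(z))=\frac{\tau z+\alpha(v)+\tilde\alpha(\xi(v))}{\tau''},
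\]
which is the polynomial attached to the composite point. So we have a map of Hopf
algebroids.

Modulo $\rho$, we have $\zeta_i=\tau^{2^{i-1}-1}\tau_{i-1}$ and
$\xi_i=\tau^{-1}\tau_{i-1}^2$, so the map is onto modulo $\rho$. Source and target
are free of the same rank over $\F_2[\rho,\tau^{\pm1}]$. The determinant is
homogeneous and not divisible by $\rho$, so it is a unit.
\end{proof}

\section{The negative cone}\label{sec:NC}

\subsection{Local cohomology}

Let $T=H^0_\fm(\bE)$. Since $\bE[\rho^{-1}]$ is $t$-torsion free, $T$ is the ideal
of all elements of $\bE$ that are killed by a power of $t$.

\begin{lemma}\label{lem:loc}
The map $D^f\otimes I\to H^2_\fm(\bE^f)$ is surjective. There is an integer
$e=e(f)$ such that $\rho^e$ annihilates its kernel, as well as $H^0_\fm(\bE^f)$
and $H^1_\fm(\bE^f)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:rho}, the map $D^f\otimes S\to\bE^f$ is injective, and
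its cokernel $M$ is $\rho$-power torsion. The $S$-module $M$ is finitely
generated because $C^f$ is, so some $\rho^e$ annihilates it. In particular
$H^2_\fm(M)=0$. The local cohomology of $D^f\otimes S$ is $D^f\otimes I$,
concentrated in degree two. All of the claims now follow from the long exact
sequence in local cohomology.
\end{proof}

\begin{thm}\label{thm:NC}
For every $n\geq1$, there are $\bE$-submodules
$F_2\subseteq F_1\subseteq F_0=\Ext_{NC}(n)$ and isomorphisms of $\bE$-modules
\begin{align*}
F_2^{s,f,w}&\iso H^2_\fm(\bE)^{s+1,f,w},\\
(F_1/F_2)^{s,f,w}&\iso H^1_\fm(\bE)^{s,f+1,w},\\
(F_0/F_1)^{s,f,w}&\iso T^{s-1,f+2,w}.
\end{align*}
The last one is induced by $\delta$. Consequently \eqref{eq:LES} becomes an exact
sequence
\[
0\to T\to\bE\to\vE\to\Ext_{NC}(n)\xrightarrow{\ \delta\ }T\to0.
\]
\end{thm}

\begin{proof}
Consider the double complex
\[
C\to C[\rho^{-1}]\oplus C[t^{-1}]\to C[\rho^{-1},t^{-1}].
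\]
Each $C^f$ is free over $S$, so the horizontal cohomology is $C\otimes_SI$,
concentrated in the last column. Taking vertical cohomology first therefore
gives a spectral sequence of $\bE$-modules
\[
E_2^{p,f}=H^p_\fm(\bE^f)\Longrightarrow H^{p+f-2}(C\otimes_SI).
\]
There are three columns, so the only possible differential is
\[
d_2:H^0_\fm(\bE^f)\to H^2_\fm(\bE^{f-1}).
\]
It preserves the internal degree, and hence the Chow degree. Its source lies in
non-negative Chow degrees by Lemma \ref{lem:vanish}. By Lemma \ref{lem:loc}, its
target is spanned by classes $d\rho^{-i}t^{-j}$ with $d\in D$ and $i,j\geq1$. Such
a class has Chow degree $-i-2Nj<0$. So $d_2=0$, and the filtration by columns has
the stated quotients.

The horizontal complex for $\bM$ is quasi-isomorphic to the fiber of $\bM\to J$.
Hence the edge map to $\bE$, whose image we have shown to be $T$, is $\delta$.
\end{proof}

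\subsection{Infinitely $\rho$-divisible elements}

The case $n=1$ of the second statement below is \cite[Proposition 5.2]{GHIR}.

\begin{cor}\label{cor:div}
The elements of $\Ext_{C_2}(n)$ that are divisible by every power of $\rho$ are
exactly those of $F_2$. They are the sums of products
$d\cdot\frac{\gamma}{\rho^j\tau^{kN}}$ with $d\in D$. Moreover,
\[
\lim_\rho\Ext_{C_2}(n)\iso
\bigoplus_{k\geq1}D[\rho^{\pm1}]\Big\{\frac{\gamma}{\tau^{kN}}\Big\}.
\]
\end{cor}

\begin{proof}
The summand $\bE$ contributes nothing, because $\rho$ has Chow degree $1$ and
$\bE$ vanishes in negative Chow degrees. By Lemma \ref{lem:loc} and Theorem
\ref{thm:NC}, the multiplication map $D^f\otimes I\to H^f(C\otimes_SI)$ has image
$F_2$, and $\rho^{e}$ annihilates its kernel and cokernel for some $e$. Since $I$
is $\rho$-divisible, the image is the set of infinitely divisible elements. The
bound on the kernel and cokernel also shows that the map induces an isomorphism
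on $\lim_\rho$.
\end{proof}

\subsection{Comparison with the case $n=1$}

\begin{eg}\label{eg:one}
Take $n=1$. The calculation of $\bE$ in \cite{H} and \cite[Section 6]{GHIR} shows
that it is free over $\F_2[t]$. So $T=0$, and $\Ext_{NC}(1)$ is the $\bE$-module
$\vE/\bE$.

Let $\bE'$ be the $\rho$-power torsion in $\bE$. The quotient $\bE/\bE'$ is the
subring of $\F_2[\rho^{\pm1},t,h_1]$ generated by $\rho$, $t$, $h_1$,
$\tau^2a=\rho^{-1}th_1^3$, and $b=\rho^{-4}th_1^4$. Put $\mu(4k+r)=4k$ for
$r=0,1,2$ and $\mu(4k+3)=4k+1$. Then $\rho^{-i}t^jh_1^f$ lies in this subring
exactly when $j\geq0$ and $i\leq\min(4j,\mu(f))$. By Theorem \ref{thm:NC}, the
negative cone is built from three pieces:
\begin{enumerate}
\item $H^2_\fm(\bE)$, with basis $\rho^{-i}t^jh_1^f$ for $j<0$ and $i>\mu(f)$.
\item $H^1_\fm(\bE')=\bE'[t^{-1}]/\bE'$.
\item $H^1_\fm(\bE/\bE')$, with basis $\rho^{-i}t^jh_1^f$ for $0\leq4j<i\leq\mu(f)$.
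\end{enumerate}
The classes in (3) are the ones called $\frac{Q}{\rho^{i-4j-1}}h_1^{f-4j}b^j$ in
\cite{GHIR}. The cutoff $\mu(f)$ replaces the two infinite families of long
Bockstein differentials found there.
\end{eg}

\begin{prop}\label{prop:T}
The ideal $T$ vanishes in degrees $s\geq2w-4$. It is non-zero for every $n\geq2$.
\end{prop}

\begin{proof}
The first claim follows from Lemma \ref{lem:vanish}, since $T$ is the image of
$\delta$.

The cohomology of the $\R$-motivic Steenrod algebra contains a class $c_0$ of
degree $(8,3,5)$ \cite{DI}. Its image in the cohomology of $\mathbb{C}$-motivic
$\cA(2)$ supports infinitely many $h_1$ multiplications \cite{I,GI1}. So
$h_1^kc_0$ is non-zero in $\bE$ for all $k$ when $n\geq2$.

The class $h_1c_0$ has filtration $4$ and Milnor-Witt degree $3<N$, and
$D^{3,4}=0$. By Proposition \ref{prop:rho}, $\rho^eh_1c_0=0$ for some $e$. By
Proposition \ref{prop:tau}, the cohomology of $C[t^{-1}]/\rho$ is
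$\Ext_{\cA(n)}(\F_2)[\tau^{\pm1}]$, where $h_1^4=0$. Hence $h_1^4$ is divisible by
$\rho$ in $\bE[t^{-1}]$. It follows that $h_1^{4e+1}c_0$ maps to zero in
$\bE[t^{-1}]$, so it lies in $T$.
\end{proof}

\section{A classical model}\label{sec:model}

\subsection{The semigroup}

Let $G$ be the subalgebra of $\F_2[y]$ generated by $g_i=y^{N-2^i}$ for
$0\leq i\leq n$, and put $g_{n+1}=1$. The dual of $G$ is a quotient of the Laurent
polynomial module studied by Lin, Davis, Mahowald, and Adams \cite{LDMA}, and the
filtration of $G$ by powers of $y^N$ is a multiplicative form of their
filtration.

\begin{lemma}\label{lem:G}
The algebra $G$ is a subcomodule of $L$, in which $y^N$ is primitive and
\[
\psi(g_i)=\sum_{j=0}^{n+1-i}g_{i+j}\otimes\zeta_j^{2^i}.
\]
It is free over $\F_2[y^N]$, and $G/y^N$ is exterior on $g_0,\dots,g_n$. It
contains $y^j$ for all $j>(n-1)N+1$.
\end{lemma}

\begin{proof}
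For $j\geq1$, we have $\zeta_j^{2^i}=0$ when $i+j>n+1$. Thus $x^N$ is primitive,
and the formula follows from $g_i=y^Nx^{2^i}$. Since $g_i^2=y^Ng_{i+1}$, the
square-free monomials in $g_0,\dots,g_n$ generate $G$ over $\F_2[y^N]$. Their
exponents are the numbers $a(j)N-j$ for $0\leq j<N$, where $a(j)$ is the number
of ones in the binary expansion of $j$. These are distinct modulo $N$, which
gives freeness. The largest is $nN+1$, so the largest exponent missing from $G$
is $(n-1)N+1$.
\end{proof}

\begin{defn}
For an integer $w$, put $\ell=\max((n-1)N+1,\,-w)$. Let $K_w$ be the complex of
finite $\cA_*(n)$-comodules
\[
G\cap L_\ell\longrightarrow L_\ell/L_{-w},
\]
placed in cohomological degrees $0$ and $1$.
\end{defn}

The kernel $H^0(K_w)$ is spanned by the $y^j$ in $G$ with $j\leq-w$. The cokernel
$H^1(K_w)$ is spanned by the $y^j$ not in $G$ with $j>-w$. Table \ref{tbl:K} lists
the exponents for $n=2$.

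\begin{table}[ht]
\caption{The cohomology of the complexes $K_w$ for $\cA(2)$}\label{tbl:K}
\begin{tabular}{lll}
\hline
$w$ & $H^0(K_w)$ & $H^1(K_w)$\\ \hline
$\geq1$ & & $1,2,3,5,9$, and $-w<j<0$\\
$0$ & $0$ & $1,2,3,5,9$\\
$-1$ & $0$ & $2,3,5,9$\\
$-2$ & $0$ & $3,5,9$\\
$-3$ & $0$ & $5,9$\\
$-4$ & $0,4$ & $5,9$\\
$-5$ & $0,4$ & $9$\\
$-6$ & $0,4,6$ & $9$\\
$-7$ & $0,4,6,7$ & $9$\\
$-8$ & $0,4,6,7,8$ & $9$\\
$\leq-9$ & $0,4,6,7,8$, and $10\leq j\leq-w$ & \\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{thm:model}
In all degrees, $\vE^{s,f,w}\iso\Ext^{s-w,f}_{\cA(n)}(K_w)$.
\end{thm}

\begin{proof}
Write $C(M)$ for the classical cobar complex of an $\cA_*(n)$-comodule $M$.
Proposition \ref{prop:tau} identifies $C[\rho^{-1},t^{-1}]$ with
$C(L)[\rho^{\pm1}]$. By induction, \eqref{eq:zeta} shows that every $\zeta_i$ lies
in $\Gamma[\rho^{-1}]$. Also $G\subset\F_2[y]\subset\bM[\rho^{-1}]$. So the
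identification restricts to a map of Hopf algebroids
\[
\big(G[\rho^{\pm1}],\ G[\rho^{\pm1}]\otimes\cA_*(n)\big)\longrightarrow
\big(\bM[\rho^{-1}],\ \Gamma[\rho^{-1}]\big).
\]
We claim that the induced map $C(G)[\rho^{\pm1}]\to C[\rho^{-1}]$ is a
quasi-isomorphism.

As in the proof of Proposition \ref{prop:rho}, it is enough to check this modulo
$t=\rho^Ny^N$. Apply change of rings to the augmentation
$(G/y^N)[\rho^{\pm1}]\to k=\F_2[\rho^{\pm1}]$. By Lemma \ref{lem:G}, the right
unit followed by the augmentation sends $g_i$ to $\zeta_{n+1-i}^{2^i}$. These
elements generate an exterior algebra over which $\cA_*(n)$ is free, and the
quotient by them is $\cA_*(n-1)$. So the source modulo $t$ has the cohomology of
$k\otimes\cA_*(n-1)$. By Proposition \ref{prop:rho}, the target modulo $t$ has the
cohomology of $k\otimes P$. Setting $\tau=\tau'=0$ in \eqref{eq:zeta} shows that
the induced map between these Hopf algebras sends $\zeta_i$ to
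$\rho^{2^i-1}\xi_i$. It is an isomorphism, which proves the claim.

By definition, $\vE$ is the total cohomology of
$C[\rho^{-1}]\to C[\rho^{-1},t^{-1}]/C[t^{-1}]$. By the claim, the part of weight
$w$ may be replaced by $\rho^{-w}$ times $C(G)\to C(L/L_{-w})$. The factor
$\rho^{-w}$ shifts the stem by $w$. Finally, the inclusion of $K_w$ into
$(G\to L/L_{-w})$ is a quasi-isomorphism, because $G$ contains $y^j$ for all
$j>\ell$.
\end{proof}

\begin{cor}\label{cor:classical}
There are isomorphisms
\[
\Ext_{C_2}^{s,f,w}(n)\iso
\begin{cases}
\Ext^{s-w,f}_{\cA(n)}(K_w)&\text{if }s\geq2w-3,\\[2pt]
\Ext^{s-w,f+1}_{\cA(n)}(K_w)&\text{if }s<w\text{ or }s+f\leq2w-2.
\end{cases}
\]
In every degree,
\[
\dim\Ext_{NC}^{s,f,w}(n)=\dim\Ext^{s-w,f+1}_{\cA(n)}(K_w)
-\dim(\bE/T)^{s,f+1,w}+\dim T^{s-1,f+2,w}.
\]
\end{cor}

\begin{proof}
In the first case, Lemma \ref{lem:vanish} shows that the negative cone vanishes
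in stems $s$ and $s+1$. In the second case, it shows that $\bE$ vanishes in
degrees $(s,f,w)$, $(s,f+1,w)$, and $(s-1,f+2,w)$. Now apply \eqref{eq:LES} and
Theorem \ref{thm:model}. The dimension formula comes from the exact sequence of
Theorem \ref{thm:NC}.
\end{proof}

\subsection{$\tau^N$-periodicity}

\begin{thm}\label{thm:algper}
There is a long exact sequence
\[
\cdots\to\vE^{s,f,w+N}\xrightarrow{\ \tau^N\ }\vE^{s,f,w}\xrightarrow{\ q\ }
D^{s-w,f}\to\vE^{s-1,f+1,w+N}\to\cdots.
\]
The map $q$ is onto when $s+f\geq2w$, and it is zero when $s+f<2w-e(f)$.
Therefore, in filtration $f$, multiplication by $\tau^N$ from Milnor-Witt degree
$m$ of $\vE$ to Milnor-Witt degree $m+N$ is
\begin{enumerate}
\item surjective if and only if $D^{m+N,f}=0$.
\item injective if and only if $D^{m+N+1,f-1}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Multiplication by $t$ is injective on the first term of $J$ and bijective on the
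second. Its cone is therefore $\bM[\rho^{-1}]/t$, and Proposition \ref{prop:rho}
gives the long exact sequence. The classes $\rho^jd$ with $j\geq0$ and $d\in D$
come from $\bE$, so $q$ is onto in non-negative Chow degrees.

The map $q$ factors through $\vE\to\bE[\rho^{-1}]$. If $z$ is in the image of this
map, then its image in $\bE[\rho^{-1},t^{-1}]$ comes from $\bE[t^{-1}]$. So $z$ is
a component of a cocycle for $H^1_\fm(\bE^f)$. By Lemma \ref{lem:loc},
$\rho^{e(f)}z$ comes from $\bE$. Hence $z=0$ if its Chow degree is less than
$-e(f)$.

In a fixed filtration and Milnor-Witt degree, every Chow degree occurs as the
weight varies. So if the relevant group of $D$ is non-zero, then $q$ is neither
zero nor onto. This gives (1) and (2).
\end{proof}

\begin{rmk}
For $n=1$ we have $D=\F_2[h_0]$, so the exceptional degrees are $m=-4$ and
$m=-5$. These are the exceptions found for $ko_{C_2}$ in
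\cite[Section 11.2]{GHIR}, where they emerge only after hidden extensions in the
Adams spectral sequence have been resolved.
\end{rmk}

\section{The spectrum $\tmf_{C_2}$}\label{sec:tmf}

From now on $n=2$, and $ko$ and $\tmf$ are completed at $2$. Give $\tmf$ the
trivial action, and let $R=\tmf^{\,tC_2}$. We use three published results.
\begin{enumerate}
\item The map $\tmf\to H\F_2$ identifies $H_*\tmf$ with
$\F_2[\bar\zeta_1^8,\bar\zeta_2^4,\bar\zeta_3^2,\bar\zeta_4,\dots]$, where a bar
denotes conjugation \cite{Mat}.
\item String bundles are $\tmf$-orientable (Ando, Hopkins, and Rezk; see
\cite[Chapter 10]{DFHH}).
\item There is an equivalence of spectra $R\simeq\prod_{k\in\Z}\Sigma^{8k}ko$
\cite[Theorem 1.1]{BR}.
\end{enumerate}

Let $\epsilon:R\to H\F_2^{tC_2}$ be the natural ring map. The homotopy of its
target is $\F_2[y^{\pm1}]$, and the geometric fixed point spectrum $H^{gC_2}$ is
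the connective cover of this target.

The bundle $8\sigma$ over $BC_2$ has total Stiefel--Whitney class $1+x^8$. Since
$H^4(BC_2;\Z)$ injects into $H^4(BC_2;\F_2)$, it is a string bundle. A choice of
Thom class gives a unit $\tau^8$ in $\pi_{0,-8}F(EC_{2+},\tmf)$. Let
$\bar t=\tau^8/\rho^8$ be the resulting unit in $\pi_8R$. Then
$\epsilon(\bar t)=y^8$.

Fix an equivalence as in (3), and let $\iota:ko\to R$ be the inclusion of the
factor $k=0$. Put $\Phi=\bigvee_{k\geq0}\Sigma^{8k}ko$, and let $\phi:\Phi\to R$
be $\bar t^{\,k}\iota$ on the $k$th summand. Let $b_k\in\pi_{8k}\Phi$ be the bottom
class of that summand.

\begin{lemma}\label{lem:phi}
\mbox{}
\begin{enumerate}
\item The map $\epsilon\phi$ takes $b_k$ to $y^{8k}$, and its lift
$\Phi\to H^{gC_2}$ is injective on mod $2$ homology.
\item The composite of $\phi$ with the projection
$R\to\prod_{k\geq0}\Sigma^{8k}ko$ is an equivalence.
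\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_{8k}R=\Z_2\times\prod_{j<k}\pi_{8k}\Sigma^{8j}ko$. Every element of
the second factor is a multiple of the Bott class in the $ko$-module
$\prod_{j<k}\Sigma^{8j}ko$. It therefore factors through a map
$S^{8k}\to\Sigma^{8k-8}ko$ that is zero on mod $2$ homology, and so $\epsilon$
annihilates it. Since $\epsilon(\bar t^{\,k})\neq0$, the map $\epsilon$ on
$\pi_{8k}R$ is reduction modulo $2$ of the first coordinate. Taking $k=0$ gives
$\epsilon\iota(1)=1$. Hence $\epsilon\phi(b_k)=y^{8k}$, and the first coordinate of
$\phi(b_k)$ is odd.

Both maps in the statement thus take each $b_k$ to a class with non-zero mod $2$
Hurewicz image. A cohomology class that detects this image pulls back to the
generator of $H^*\Sigma^{8k}ko$, plus terms from earlier summands. Since $H^*ko$
is cyclic over the Steenrod algebra, induction on $k$ shows that both maps are
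onto in cohomology. This proves (1). In (2), source and target are equivalent
$2$-complete connective spectra of finite type, so the map is an equivalence.
\end{proof}

\begin{defn}
Let $\tmf_{C_2}$ be the homotopy pullback of
\[
F(EC_{2+},\tmf)\longrightarrow\tE\wedge R\xleftarrow{\ \phi\ }\tE\wedge\Phi.
\]
\end{defn}

Its underlying spectrum is $\tmf$, and its geometric fixed point spectrum is
$\Phi$. Everything below holds for any of the choices made above. The map
$\tmf\to H\F_2$ and the lift in Lemma \ref{lem:phi} combine to give a map
$u:\tmf_{C_2}\to H$.

Let $B\subset\cA^\R_*$ be the dual of $\cA^\R/\!/\cA^\R(2)$. It is a free summand
over $\bM$, with basis the monomials in
$\bar\xi_1^4,\bar\xi_2^2,\bar\xi_3,\dots$ and $\bar\tau_3,\bar\tau_4,\dots$ that
are square-free in the $\bar\tau_i$. Likewise
$B^{C_2}=\bM^{C_2}\otimes_\bM B\subset H_{*,*}H$ is the annihilator of the left
ideal generated by $\Sq^1$, $\Sq^2$, and $\Sq^4$; see \cite[Section 6]{R1}.

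\begin{thm}[cf.\ \cite{R2}]\label{thm:homology}
The map $u$ identifies $H_{*,*}(\tmf_{C_2})$ with $B^{C_2}$. Hence the $E_2$-page
of the equivariant Adams spectral sequence for $\tmf_{C_2}$ is $\Ext_{C_2}(2)$.
\end{thm}

\begin{proof}
Write $X=\tmf_{C_2}$. We first show that $\Sq^1u$, $\Sq^2u$, and $\Sq^4u$ vanish.
Since $\tmf_{hC_2}$ is connective, $b_0$ lifts to a map $S^{0,0}\to X$. Its
composite with $u$ is non-zero on geometric fixed points, so that composite is
the unit of $H$. Let $Y$ be the cofiber of $S^{0,0}\to X$. The underlying
homology of $Y$ starts in degree $8$, and the homology of $Y^{gC_2}$ starts in
degree $4$. Now
\[
H^{p,q}(EC_{2+}\wedge Y)=H^p(Y_{hC_2}),\qquad
H^{p,q}(\tE\wedge Y)=\prod_{i\leq p-q-2}H^i(Y^{gC_2}).
\]
The second formula holds because $F(\tE,H)^{C_2}$, the fiber of
$H\F_2\to H\F_2^{hC_2}$, is $\prod_{i\leq-2}\Sigma^iH\F_2$. So $H^{p,q}(Y)=0$ for
$(p,q)=(1,0)$, $(2,1)$, and $(4,2)$. In these degrees $H^{p,q}(X)$ injects into
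the cohomology of $S^{0,0}$, where the three operations annihilate the unit.
Therefore $u_*$ takes values in $B^{C_2}$.

The $H$-module $H\wedge H$ is free \cite{HK}. Project it onto a summand $H_B$ with
homotopy $B^{C_2}$. It remains to show that $H\wedge X\to H_B$ is an equivalence.
On underlying spectra, this is the formula for $H_*\tmf$. After smashing with
$\tE$, the map on homotopy is
\[
\bM[\rho^{-1}]\otimes H_*\Phi\longrightarrow B[\rho^{-1}].
\]
It is injective, by Lemma \ref{lem:phi} and because $u_*$ takes values in
$B^{C_2}$. Counted by Milnor-Witt degree, the basis of $B$ has generating function
\[
\frac{1}{(1-z^4)(1-z^6)}\prod_{i\geq3}\frac{1+z^{2^i}}{1-z^{2^i-1}}.
\]
Since $\prod_{i\geq3}(1+z^{2^i})=(1-z^8)^{-1}$, this is the Poincar\'e series of
$H_*\Phi$. So the map is bijective. The statement about the $E_2$-page follows by
change of rings.
\end{proof}

\section{The homotopy groups}\label{sec:homotopy}

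\subsection{The Adams spectral sequence}

The Adams spectral sequence for $ko_{C_2}$ has no differentials \cite{GHIR}. For
$\tmf_{C_2}$, the two copies of $T$ in Theorem \ref{thm:NC} are joined by $d_2$
differentials, and the shifted filtration removes them in advance. Ma \cite{Ma}
proves the analogous comparison for the sphere.

\begin{prop}\label{prop:ASS}
\mbox{}
\begin{enumerate}
\item For each $w$, there is a strongly convergent spectral sequence
\[
E_2^{s,f}=\Ext^{s-w,f}_{\cA(2)}(K_w)\Longrightarrow\pi_{s,w}(\tmf_{C_2}).
\]
\item In the equivariant Adams spectral sequence for $\tmf_{C_2}$, the component
of $d_2$ from $\Ext_{NC}(2)$ to $\Ext_\R(2)$ is $\delta$. Its kernel is $F_1$, and
its image is the non-zero ideal $T$.
\end{enumerate}
\end{prop}

\begin{proof}
Smash the cofiber sequence $S^{0,0}\to\tE\to\Sigma EC_{2+}$ with
$\Sigma^{0,-w}H^{\wedge(\bullet+1)}\wedge\tmf_{C_2}$, and take fixed points. The
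result is a cofiber sequence $Y\to U\to V$ of cosimplicial spectra that are
uniformly bounded below.

The totalization of $U$ is the nilpotent completion of $\Sigma^w\Phi$ at the
connective $H\F_2$-algebra $H^{gC_2}$, which is $\Sigma^w\Phi$. The underlying
Adams tower consists of connective spectra and converges to $\tmf$. Homotopy
orbits commute with its limit because $BC_2$ has finite type. Hence
$\pi_s\operatorname{Tot}Y=\pi_{s,w}(\tmf_{C_2})$.

By Theorem \ref{thm:homology}, the map $\pi_*U\to\pi_*V$ is the weight $w$ part of
the cobar construction of $\cA^\R_*$ with coefficients in $J\otimes_\bM B$. By
change of rings, its total cohomology is $\vE$. Let $Y_k$ be the fiber of the map
$U_{\geq k}\to V_{\geq k}$ of levelwise $k$-connective covers. Then
$\operatorname{Tot}(Y_k/Y_{k+1})$ has as its homotopy the part of $\vE$ in
internal degree $(k,w)$. We have $Y_k=Y$ for $k\ll0$, and the limit of the $Y_k$
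is contractible. So the spectral sequence of this filtration converges
conditionally. By Theorem \ref{thm:model}, it has the stated $E_2$-page. Each group
on that page is finite, so the convergence is strong.

The equivariant Adams spectral sequence is the Bousfield--Kan spectral sequence
of $Y$. Let $Z_k$ and $Q_k$ be the kernel and cokernel of $\pi_kU\to\pi_kV$. Then
$\pi_kY=Z_k\oplus Q_{k+1}$ is the splitting into the $\R$-motivic part and the
negative cone. The map $Y_{k+1}\to Y$ is the inclusion of $Q_{k+1}$ on $\pi_k$ and
an isomorphism on $\pi_{k+1}$. The map $Y_{k+1}\to Y_{k+1}/Y_{k+2}$ is an
isomorphism on $\pi_k$ and the projection to $Z_{k+1}$ on $\pi_{k+1}$. By
naturality, the component in (2) is the $d_2$ differential for $Y_{k+1}/Y_{k+2}$.
This object is given by the double complex $\pi_{k+1}U\to\pi_{k+1}V$. Its $d_2$ is
the iterated connecting map from the cohomology of the cokernel to that of the
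kernel, which is $\delta$. Theorem \ref{thm:NC} and Proposition \ref{prop:T} finish
the proof.
\end{proof}

\subsection{$\tau^8$-periodicity}

By the construction of $\phi$, multiplication by $\tau^8$ on $F(EC_{2+},\tmf)$ is
compatible with the inclusion $\Sigma^8\Phi\to\Phi$ of the summands with $k\geq1$.
We obtain a self-map $\tau^8$ of $\tmf_{C_2}$. It is an underlying equivalence, so
there is a cofiber sequence
\begin{equation}\label{eq:cofiber}
\Sigma^{0,-8}\tmf_{C_2}\xrightarrow{\ \tau^8\ }\tmf_{C_2}\xrightarrow{\ q\ }\tE\wedge ko.
\end{equation}

\begin{prop}\label{prop:toplim}
For every $m$,
\[
\lim_\rho\,\pi_{m+w,w}(\tmf_{C_2})\iso\prod_{k\geq1}\pi_{m+1+8k}(ko),
\]
and the natural map from this limit to $\pi_m\Phi$ is zero.
\end{prop}

\begin{proof}
Each group in the tower is a finitely generated $\Z_2$-module, since this holds
for the homotopy orbits and for the geometric fixed points. So $\lim^1$ vanishes,
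and the limit is $\pi_m$ of $F(\tE,\tmf_{C_2})^{C_2}$. This spectrum is the fiber
of $\phi$. By Lemma \ref{lem:phi}, the map $\phi$ is split injective, with cofiber
$\prod_{k\geq1}\Sigma^{-8k}ko$.
\end{proof}

\begin{thm}\label{thm:topper}
The map $\tau^8:\Pi_m(\tmf_{C_2})\to\Pi_{m+8}(\tmf_{C_2})$ is bijective for
$m\leq-10$. For $m\geq-9$, it is
\begin{enumerate}
\item bijective if $m\equiv5,6\pmod8$.
\item injective but not surjective if $m\equiv2,4\pmod8$.
\item surjective but not injective if $m\equiv3,7\pmod8$.
\item neither injective nor surjective if $m\equiv0,1\pmod8$.
\end{enumerate}
\end{thm}

\begin{proof}
The cofiber sequence \eqref{eq:cofiber} gives an exact sequence
\[
\Pi_{m+9}\xrightarrow{\ q\ }\pi_{m+9}(ko)[\rho^{\pm1}]\to\Pi_m
\xrightarrow{\ \tau^8\ }\Pi_{m+8}\xrightarrow{\ q\ }\pi_{m+8}(ko)[\rho^{\pm1}].
\]
We claim that $q:\Pi_k\to\pi_k(ko)[\rho^{\pm1}]$ is neither zero nor surjective
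whenever $\pi_kko\neq0$.

After inverting $\rho$, the map $q$ is induced by the projection $\Phi\to ko$. So
it is not zero. Suppose that it were surjective, and fix a non-zero element $z$ of
$\pi_kko$. The preimages of $\rho^{-w}z$ in the groups $\pi_{k+w,w}(\tmf_{C_2})$
form a tower of non-empty compact sets. Its limit is therefore non-empty. An
element of that limit maps to a lift of $z$ in $\pi_k\Phi$, which contradicts
Proposition \ref{prop:toplim}.

Thus $\tau^8$ is surjective exactly when $\pi_{m+8}ko=0$, and injective exactly
when $\pi_{m+9}ko=0$. The list follows, since $\pi_kko$ is non-zero exactly when
$k\geq0$ and $k\equiv0,1,2,4\pmod8$.
\end{proof}

\end{document}
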